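\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ii}{\mathtt{i}}

\title[Two Crepant Resolutions via Ordinary Differential Equations]
{The Crepant Resolution Conjecture for $\PP(1,1,2)$ and $\PP(1,1,1,3)$
via Ordinary Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coates, Iritani and Tseng proved the genus-zero Crepant Resolution
Conjecture for $\PP(1,1,2)$ and $\PP(1,1,1,3)$. We give a short proof of
their result which treats both orbifolds at once. It includes the
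statements about big quantum cohomology and the explicit formulas. We
start from the same two computations in small quantum cohomology as they
do, and after that use only ordinary differential equations and classical
identities for the Gamma function.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof that the genus-zero Gromov--Witten theories
of $\PP(1,1,2)$ and $\PP(1,1,1,3)$ are analytic continuations of those of
their crepant resolutions.

\subsection*{Overview of the Results}

Throughout, $n$ is $2$ or $3$, $\cX$ is the $n$-dimensional orbifold
$\PP(1,\dots,1,n)$, and $Y=\FF_n$ is the bundle $\PP(\cO(-n)\oplus\cO)$
over $\PP^{n-1}$. Write $\pi$ for the crepant map from $Y$ to the coarse
moduli space of $\cX$, $H_\cX$ for the orbifold cohomology of $\cX$, and
$H_Y$ for the cohomology of $Y$. To each target Givental associates a
symplectic space $\cH=\cH^+\oplus\cH^-$ and a Lagrangian cone $\cL$, which
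is built from a family of subspaces $\E_\tau\subset\cH$. The definitions
are in Section~\ref{sec:S}.

The three theorems below are due to Coates--Iritani--Tseng \cite{CIT}. The
first is their Conjecture~5.1 for these targets
\cite[Theorems~3.12 and~4.3]{CIT}. The other two are their Theorems~1.1
and~1.2.

\begin{thm}\label{thm:main}
The big quantum products of $\cX$ and $Y$ converge near the large radius
limits. There are a $\CC\{z,z^{-1}\}$-linear symplectic isomorphism
$U\colon\cH_\cX\to\cH_Y$ and a biholomorphism $\Upsilon$ between open
subsets of $H_\cX$ and $H_Y$ such that, after analytic continuation,
\[
U\big(\E^\cX_\tau\big)=\E^Y_{\Upsilon(\tau)}.
\]
Hence $U|_{z\mapsto-z}$ carries $\cL_\cX$ to $\cL_Y$ after analytic
continuation. Moreover:
\begin{itemize}
\item[(a)] $U$ preserves degrees;
\item[(b)] $U\circ(\rho\,\cup)=(\pi^\star\rho\,\cup)\circ U$ for every
untwisted class $\rho\in H^2(\cX)$;
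\item[(c)] the limiting Hodge structure $\E^\cX_{\lim,0}$ is complementary
to $\cH^-_\cX$, and its image under $U$ is complementary to $\cH^-_Y$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:two}
Let $n=2$. Then $U(\cH^-_\cX)=\cH^-_Y$, and $\Upsilon$ is an affine map
which is an isomorphism of the big quantum cohomology Frobenius manifolds.
Its linear part $\Theta$ identifies the small quantum cohomology of $\cX$
at $q$ with the analytic continuation of that of $Y$ to
$(q_1,q_2)=(-1,\ii\sqrt q)$.
\end{thm}

\begin{thm}\label{thm:three}
Let $n=3$. Then $U(\cH^-_\cX)\neq\cH^-_Y$. There is an algebra isomorphism
$\Theta(q)$ from the small quantum cohomology of $\cX$ at $q$ to the
analytic continuation of that of $Y$ to $(q_1,q_2)=(1,\sqrt[3]{q})$. It
preserves the Poincar\'e pairings and is not constant in $q$.
\end{thm}

The map $U$ is given by \eqref{eq:U} and \eqref{eq:Gamma}, and the maps
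$\Theta$ by \eqref{eq:Theta2} and \eqref{eq:Theta3}. They agree with those
of \cite{CIT}.

\subsection*{Earlier Proofs}

The proof in \cite{CIT} starts from Givental's mirror theorem for $Y$
\cite{Givental:toric} and the work of Coates--Corti--Lee--Tseng on $\cX$
\cite{CCLT}. It builds a variation of semi-infinite Hodge structure from
the oscillating integrals of a Landau--Ginzburg model, finds $U$ by the
Mellin--Barnes method, and reaches big quantum cohomology through
Dubrovin's Reconstruction Theorem \cite{Dubrovin}. Appendix~B there gives
an elementary comparison of the small quantum cohomology rings, for $n=2$
only. Coates--Iritani \cite{CI} revisit the case $n=3$ using a miniversal
unfolding of the Landau--Ginzburg mirror, and Coates \cite{Coates} treats
local examples by the Mellin--Barnes method.

Much more general results are now known. Coates--Iritani--Jiang \cite{CIJ}
handle all crepant toric wall-crossings, working formally in some of the
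variables. They use the equivariant mirror theorem for toric stacks,
Mellin--Barnes integrals and a Fourier--Mukai transformation. Iritani
\cite{Iritani:global} studies toric wall-crossings through a global
Landau--Ginzburg mirror. We do not aim at this generality.

\subsection*{The Method}

We take from \cite{Givental:toric} and \cite{CCLT} the two facts stated in
Section~\ref{sec:input}, and we use no result of \cite{CIT}. There are two
main points.

First, the Picard--Fuchs system of $Y$ is non-singular along the orbifold
locus, and on that locus it visibly becomes the quantum differential
equation of $\cX$. This produces $U$, and shows that $U$ is symplectic,
before any entry of $U$ has been computed.

Second, the powers of the Euler field span the tangent space to big
quantum cohomology. Along their flows, each Laurent coefficient of the
matrix comparing the two theories obeys its own homogeneous linear
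differential equation. Negative powers of $z$ which are absent at one point
are therefore absent nearby. This replaces the Reconstruction Theorem.

Several ingredients are borrowed. The co-ordinates $(x,t)$ below and the
characterization of $U$ by $I$-functions come from \cite{CIT}. The column
operations in Section~\ref{sec:columns} are a Birkhoff factorization in
the manner of Coates--Givental \cite{CG} and Guest \cite{Guest}; compare
\cite[Section~3.10]{CIT}. Our calculation of the pairing is the familiar
calculation of a Yukawa coupling. The flows are those in Malgrange's
universal isomonodromic deformation, as presented by David--Hertling
\cite{DH}, and they are closely related to Givental's treatment of the
genus-zero Virasoro constraints \cite{Givental:symplectic}. What we deduce
from them amounts to special cases of known unfolding and convergence
theorems \cite{Dubrovin,HM,Iritani:convergence,Cotti}, for which we give
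direct proofs. Appendix~\ref{sec:appendix} proves a case of Ramanujan's
master theorem, using an integral representation of the kind studied by
Karp--Prilepkina \cite{KP}.

\subsection*{Plan of the Paper}

Section~\ref{sec:general} sets up notation and proves two lemmas about the
flows. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and
Section~\ref{sec:examples} deduces Theorems~\ref{thm:two}
and~\ref{thm:three}. Appendix~\ref{sec:appendix} evaluates the entries
of~$U$.

\section{The Quantum Differential Equation}\label{sec:general}

\subsection{Notation and Conventions}

Cohomology has complex coefficients. Degrees are half the usual ones, and
$\mu$ is the operator which multiplies a homogeneous class by its degree.
The variables $z$, $t$, $x$ have degrees $1$, $2$, $0$. Novikov variables
are set equal to $1$, using the Divisor Equation.

On $\cX$, let $p=c_1(\cO(1))$. For $0<k<n$ let
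$\phi_k=\mathbf 1_{(n-k)/n}$ be the fundamental class of the twisted
sector of age $k$. The classes $1,p,\dots,p^n,\phi_1,\dots,\phi_{n-1}$
form a basis of $H_\cX$. We also put $\phi_0=1$ and $\phi_n=p^n$. Then
$p\,\phi_k=0$ for $k\geq1$, and the non-zero pairings between basis
vectors are
\[
(p^i,p^{n-i})=(\phi_k,\phi_{n-k})=1/n.
\]
The point $\tau=np\log t$ has quantum parameter $q=t^n$.

On $Y$, let $p_1$ be the pull-back of the hyperplane class and $p_2$ the
class of the infinity section. Put $h=p_2/n=\pi^\star p$, and let
$e=p_2-np_1$ be the class of the exceptional divisor. The classes
$1,h,\dots,h^n,e,\dots,e^{n-1}$ form a basis of $H_Y$, and
\[
p_1^n=0,\qquad he=0,\qquad \int_Yh^n=1/n,\qquad \int_Ye^n=(-n)^{n-1}.
\]
The point $\tau=p_1\log q_1+p_2\log q_2$ has quantum parameters
$(q_1,q_2)$. We have $c_1(\cX)=2np$ and $c_1(Y)=2nh$.

\subsection{The Fundamental Solution and Givental's Cone}\label{sec:S}

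Let $Z$ be $\cX$ or $Y$. We drop the subscript $Z$ when no confusion can
arise. Let $\bullet$ be the big quantum product at $\tau\in H$, let
$E=c_1+(1-\mu)\tau$ be the Euler field, and let $K$ be the operator
$E\bullet$. For $H$-valued functions $a,b$ of $z$ and a matrix-valued
function $R$ of $z$, put
\[
\langle a,b\rangle=\big(a(-z),b(z)\big),\qquad
\delta R=z\partial_zR+\mu R-R\mu .
\]
The operator $\delta$ obeys the Leibniz rule, and $\delta R=0$ means that
$R$ preserves degrees.

The \emph{fundamental solution} $S(\tau)=1+A(\tau)/z+O(z^{-2})$ is the
operator which sends $v\in H$ to the derivative $\partial_vJ(\tau,z)$ of
the big $J$-function. It has the following standard properties; see
\cite[Proposition~2.4]{Iritani:integral}, where $L=S^{-1}$.
\begin{align}
& z\,\partial_vS=S\circ(v\bullet), \qquad A(\tau)1=\tau, \label{eq:QDE}\\
& \langle Sa,Sb\rangle=\langle a,b\rangle, \label{eq:unitary}\\
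& z\,\delta S=c_1S-SK. \label{eq:homog}
\end{align}
Furthermore, for untwisted $\sigma\in H^2(Z)$, the operator
$\exp(-\sigma/z)S(\sigma)$ is a power series in $t$, or in $q_1,q_2$, with
constant term $1$. These are statements about formal series. Where
$\bullet$ converges, the linear equation \eqref{eq:QDE} shows that $S$
converges too, for all $z\in\PP^1\setminus\{0\}$. Taking constant terms in
$z$ in \eqref{eq:QDE} and \eqref{eq:homog} gives
\begin{equation}\label{eq:A}
\partial_vA=v\bullet,\qquad K=c_1+A-[\mu,A].
\end{equation}

Let $\CC\{z,z^{-1}\}$ be the ring of Laurent series which converge on some
punctured disc about $0$, and $\CC\{z\}$ the subring of power series.
Givental's space is $\cH=H\otimes\CC\{z,z^{-1}\}$, with symplectic form
$\operatorname{Res}_{z=0}\langle a,b\rangle\,dz$. As in \cite{CIT}, set
\[
\cH^+=H\otimes\CC\{z\},\quad
\cH^-=z^{-1}H\otimes\cO(\PP^1\setminus\{0\}),\quad
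\E_\tau=S(\tau)\cH^+,\quad
\cL=\bigcup_\tau z\,\E_\tau|_{z\mapsto-z}.
\]
The limiting Hodge structure $\E_{\lim,0}$ is the limit of
$\exp(-\sigma/z)\E_\sigma$ as the quantum parameters of
$\sigma\in H^2(Z)$ tend to zero. By the above, $\E_{\lim,0}=\cH^+$.

\subsection{Powers of the Euler Field}\label{sec:flows}

The $k$th quantum power of $E$ is the vector field $K^k1$. By
\eqref{eq:QDE} and \eqref{eq:A}, along its integral curves we have
\begin{equation}\label{eq:flow}
\frac{d\tau}{ds}=K^k1,\qquad
\frac{dK}{ds}=K^k-[\mu,K^k],\qquad
z\frac{dS}{ds}=SK^k.
\end{equation}
This is a polynomial system in $(\tau,K,S)$ in which no Gromov--Witten
invariants appear, so it makes sense for arbitrary initial values. Follow
it for $k=0,1,\dots,2n-1$ in turn, for times $s_0,\dots,s_{2n-1}$. We call
the result \emph{the flow for time $s=(s_0,\dots,s_{2n-1})$}. For small
$s$ it is holomorphic in $s$ and in the initial values. The last equation
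is linear, so the meaning of ``small'' does not depend on
$z\in\PP^1\setminus\{0\}$.

Call $K$ \emph{cyclic} if $1,K1,\dots,K^{2n-1}1$ is a basis of $H$. At
$s=0$ we have $\partial\tau/\partial s_k=K^k1$. So if the initial value of
$K$ is cyclic, then $s\mapsto\tau(s)$ is a local biholomorphism.

In the next two lemmas we assume that the quantum products converge near
the points concerned. This will be verified in
Lemma~\ref{lem:convergence}.

\begin{lem}\label{lem:continuation}
Let $B\subset\CC$ be open and connected, and let $S(x)=1+A(x)/z+\cdots$ be
an operator on $H_Z$ which is holomorphic on
$B\times(\PP^1\setminus\{0\})$. Put $\tau(x)=A(x)1$ and define $K(x)$ by
\eqref{eq:A}. Suppose that $K(x)$ is cyclic for all $x\in B$, and that
$S(x)=S_Z(\tau(x))$ for $x$ near a point $x_0\in B$. Then $S_Z$, as a
function of all $2n$ variables, continues analytically along
$\tau\circ\gamma$ for every path $\gamma$ in $B$ starting at $x_0$. The
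equality $S(x)=S_Z(\tau(x))$ persists.
\end{lem}

\begin{proof}
Flow $(\tau(x),K(x),S(x))$ for time $s$. This gives holomorphic functions
$\tau(x,s)$ and $S(x,s)$ on a connected neighbourhood $N$ of
$B\times\{0\}$. By cyclicity we may shrink $N$ so that $(x,\tau)$ are local
co-ordinates at each of its points. Near $(x_0,0)$ we have
$S(x,s)=S_Z(\tau(x,s))$, by uniqueness of solutions to \eqref{eq:flow}. So
the derivative of $S$ with respect to $x$ at fixed $\tau$ vanishes near
$(x_0,0)$. This derivative is holomorphic on $N$, and hence vanishes on
all of $N$. Thus $S$ is everywhere locally a function of $\tau$ alone, and
these local functions continue $S_Z$.
\end{proof}

The product $v\bullet=\partial_vA$ continues along with $S_Z$, and the
identities \eqref{eq:QDE}--\eqref{eq:flow} remain valid.

\begin{lem}\label{lem:comparison}
Let $U$ be a Laurent polynomial in $z$ with values in
$\operatorname{Hom}(H_\cX,H_Y)$ such that $\delta U=0$ and
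$Uc_1(\cX)=c_1(Y)U$. Let $\tau_\cX(s)$ and $\tau_Y(s)$ be the flows for
time $s$ of points of $H_\cX$ and $H_Y$, and put
\[
R(s)=S_Y(\tau_Y(s))^{-1}\,U\,S_\cX(\tau_\cX(s))
=\sum_{m\in\mathbb Z}R_m(s)z^m.
\]
If $R_m(0)=0$, then $R_m(s)=0$ for all small $s$.
\end{lem}

\begin{proof}
The Leibniz rule and \eqref{eq:homog} give
\begin{equation}\label{eq:R}
z\,\delta R=K_YR-RK_\cX .
\end{equation}
Along the $k$th flow, therefore,
\[
z\frac{dR}{ds}=RK_\cX^k-K_Y^kR
=-\sum_{i+j=k-1}K_Y^i\,(K_YR-RK_\cX)\,K_\cX^j
=-z\sum_{i+j=k-1}K_Y^i\,(\delta R)\,K_\cX^j .
\]
Cancelling $z$ and taking the coefficient of $z^m$, we find
\[
\frac{dR_m}{ds}=-\sum_{i+j=k-1}K_Y^i\,(mR_m+\mu R_m-R_m\mu)\,K_\cX^j .
\]
This is a homogeneous linear equation for $R_m$ alone.
\end{proof}

\subsection{Mirror Symmetry}\label{sec:input}

We use two enumerative facts. The first is \cite[Theorem~1.1]{CCLT}: on
$\cX$, at $\tau=np\log t$,
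\begin{equation}\label{eq:smallX}
p\bullet p^i=p^{i+1}\quad(0\le i<n),\qquad
np\bullet\phi_k=t\,\phi_{k-1}\quad(1\le k\le n).
\end{equation}
In particular $K_\cX=2np\,\bullet$ is cyclic at these points.

The second is \cite[Theorem~0.1]{Givental:toric}. Write the usual mirror
co-ordinates for $Y$ as $y_1=x^{-n}$ and $y_2=xt$, and put
\begin{equation}\label{eq:I}
I=x^{e/z}\,t^{p_2/z}\sum_{k,l\ge0}
\frac{x^{l-nk}\,t^l\,\prod_{m\le0}(e+mz)}
{\prod_{m=1}^k(p_1+mz)^n\,\prod_{m=1}^l(p_2+mz)\,\prod_{m\le l-nk}(e+mz)}.
\end{equation}
Givental's theorem says that, as formal series,
\begin{equation}\label{eq:mirror}
I=S_Y\big(\tau(x,t)\big)\,1,
\end{equation}
where $\tau(x,t)\in H^2(Y)$ is the coefficient of $z^{-1}$ in $I$. The
series \eqref{eq:I} converges for small $y_1$, all $y_2$ and all $z\ne0$.
Indeed it is homogeneous, and at $z=1$ the multinomial theorem bounds the
coefficient of $y_1^ky_2^l$ by a constant times $C^{k+l}/(l!)^2$.

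\section{The Passage from $\FF_n$ to $\PP(1,\dots,1,n)$}\label{sec:main}

\subsection{Continuing the $I$-Function}

Put $D=zt\,\partial/\partial t$ and $\partial=z\,\partial/\partial x$. The
operators $D$, $x\partial$ and $(D-x\partial)/n$ multiply the $(k,l)$ term
of \eqref{eq:I} by $p_2+lz$, $e+(l-nk)z$ and $p_1+kz$ respectively. Since
$p_2e=p_1^n=0$, we obtain the Picard--Fuchs equations
\begin{equation}\label{eq:PF}
D\partial I=tI,\qquad (D-x\partial)^nI=n^n\partial^nI.
\end{equation}
Define $M(x,t,z)\colon H_\cX\to H_Y$ by
\[
Mp^i=(D/n)^iI\quad(0\le i\le n),\qquad M\phi_k=\partial^kI\quad(0<k<n).
\]
Let $\zeta=\exp(\pi\ii/2)$ if $n=2$ and $\zeta=1$ if $n=3$, with
$\log\zeta=\pi\ii/2$ and $0$ respectively. The half-strip
\[
\Sigma=\{x:\operatorname{Re}(x/\zeta)>-1,\ |\operatorname{Im}(x/\zeta)|<1\}
\]
is simply connected. It contains $0$ and contains no root of
$(-x)^n=n^n$. For large $x\in\Sigma$ we take
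$\log x=\log\zeta+\log(x/\zeta)$, with the principal branch on the right.

\begin{lem}\label{lem:I}
The function $t^{-p_2/z}I$ extends holomorphically from large $x$ to all
$(x,t,z)\in\Sigma\times\CC\times\CC^\times$.
\end{lem}

\begin{proof}
Let $V$ be the span of the columns of $M$ over $\cO(\Sigma)[t,z]$. For
$i,k\ge1$ the first equation in \eqref{eq:PF} gives
$D^i\partial^kI=t(D+z)^{i-1}\partial^{k-1}I$. By induction on $k$, we have
$D^i\partial^kI\in V$ whenever $0\le i,k\le n$ and $(i,k)\ne(0,n)$. The
second equation now gives $(n^n-(-x)^n)\,\partial^nI\in V$, so that
$\partial^nI\in V$ as well. Hence $\partial M=MP$ for some matrix $P$ over
$\cO(\Sigma)[t,z]$. This linear differential equation in $x$ continues
$t^{-p_2/z}M$ over $\Sigma$, holomorphically in the parameters $t$
and~$z$.
\end{proof}

The function $t^{-p_2/z}I$ has degree zero, so its coefficient of $t^l$ is
$z^{-2l}$ times a polynomial in $z^{-1}$. The terms of \eqref{eq:I} with
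$l=0$ and $k\ge1$ are divisible by $e$, so in them we may replace $p_1$ by
$-e/n$. It follows that, for large $x$ and hence on all of $\Sigma$,
\begin{equation}\label{eq:expansion}
I=t^{p_2/z}\Big(f(x)+\frac{t}{z^2}\big(x+O(z^{-1})\big)
+O\Big(\frac{t^2}{z^4}\Big)\Big),
\qquad f(x)=1+\sum_{j=1}^nf_j(x)\frac{e^j}{z^j},
\end{equation}
with $f_j\in\cO(\Sigma)$. Note that $hf=h$. The mirror map is
\begin{equation}\label{eq:mirrormap}
\tau(x,t)=p_2\log t+f_1(x)\,e,\qquad\text{that is,}\qquad
q_1=\exp(-nf_1),\quad q_2=t\exp(f_1).
\end{equation}
For large $x$, the function $f_1-\log x$ is a power series in $y_1$ without
constant term. At $x=0$, Appendix~\ref{sec:appendix} gives the following
values, where $\beta_j=2\pi/\big(9\,\Gamma(j/3)^3\big)$:
\begin{equation}\label{eq:values}
\begin{aligned}
n=2:&\quad f_1(0)=\pi\ii/2, && f_1'(0)=-\ii/2;\\
n=3:&\quad f_1(0)=0, && f_1'(0)=\sqrt3\,\beta_2,\qquad
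f_1''(0)=-\sqrt3\,\beta_1.
\end{aligned}
\end{equation}
Finally, differentiating \eqref{eq:mirror} repeatedly and using
\eqref{eq:QDE} shows that, as formal series in $x^{-1}$ and $xt$,
\begin{equation}\label{eq:polynomial}
S_Y(\tau(x,t))^{-1}D^i\partial^kI\quad
\text{contains no negative powers of $z$.}
\end{equation}

\subsection{The Symplectic Transformation}

Let $U$ be the value of $t^{-p_2/z}M$ at $x=t=0$. Thus
\begin{equation}\label{eq:U}
Up^i=h^i\quad(1\le i\le n),\qquad
U\phi_k=z^kf^{(k)}(0)\quad(0\le k<n).
\end{equation}

\begin{pro}\label{pro:U}
The map $U$ preserves degrees, intertwines $p\,\cup$ with $h\,\cup$, and
preserves $\langle\cdot,\cdot\rangle$. Furthermore
$M|_{x=0}=U\,S_\cX(np\log t)$.
\end{pro}

\begin{proof}
The first two claims follow from \eqref{eq:U}, since $f$ has degree zero
and $hf=h$.

At $x=0$ the second equation in \eqref{eq:PF} reads
$(D/n)^nI=\partial^nI$. So there $M\phi_k=\partial^kI$ for all
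$0\le k\le n$, and the first equation gives $DM\phi_k=tM\phi_{k-1}$ for
$1\le k\le n$. Comparing with \eqref{eq:smallX}, we see that
$DM=M\circ(np\,\bullet)$. The operator $S_\cX(np\log t)$ satisfies the
same equation, so $MS_\cX^{-1}$ is independent of $t$. Modulo terms
divisible by $t$ it is $t^{p_2/z}\,U\,t^{-np/z}=U$. This proves the last
claim.

We turn to the pairing. For $i\ge1$ and $v\in H_\cX$ we have
$\langle Up^i,Uv\rangle=\int_YU(p^iv)=(p^i,v)$. It remains to consider
\[
g_{jk}(x)=\langle\partial^jf,\partial^kf\rangle,
\]
since $g_{jk}(0)=\langle U\phi_j,U\phi_k\rangle$ for $j,k<n$. By
homogeneity, $g_{jk}$ is $z^{j+k-n}$ times a function of $x$. It is also
the value at $t=0$ of $\langle\partial^jI,\partial^kI\rangle$, which
contains no negative powers of $z$ by \eqref{eq:unitary} and
\eqref{eq:polynomial}. Hence $g_{jk}=0$ for $j+k<n$. Since
$\partial g_{jk}=g_{j,k+1}-g_{j+1,k}$, all the $g_{jk}$ with $j+k=n$ are
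then equal. At $x=0$ we have $\partial^nf=h^nf=h^n$, so their common value
there is $\langle f,h^n\rangle=1/n$. The only case left is $n=3$, $j=k=2$.
Here $g_{22}$ is $z$ times a function of $x$, and is even in $z$ by the
symmetry of the Poincar\'e pairing. So it vanishes.
\end{proof}

In particular $U$ is a symplectic isomorphism satisfying (a) and (b) of
Theorem~\ref{thm:main}.

\subsection{Continuing the Fundamental Solution}\label{sec:columns}

By \eqref{eq:expansion}, every column of $M$ is regular at $z=\infty$ when
$n=2$. When $n=3$ there are two exceptions:
\[
Mp^3=z\,xt/27+O(1),\qquad M\phi_2=z\,f_1''e+O(1).
\]
We remove these poles by column operations. For $n=2$ let $T=1$. For $n=3$
put $r=f_1''/f_1'$, and let $T$ fix all the basis vectors of $H_\cX$
except that
\[
Tp^3=p^3-z\,(xt/27)\,1,\qquad T\phi_2=\phi_2-z\,r\,\phi_1.
\]
Then $MT$ is regular at $z=\infty$. Its value $\Theta(x,t)$ there is a
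degree-preserving polynomial in $t$, and \eqref{eq:expansion} gives
\begin{equation}\label{eq:Theta}
\begin{gathered}
\Theta1=1,\qquad\Theta p=h,\qquad\Theta p^2=h^2+xt/n^2,\qquad
\Theta\phi_1=f_1'e,\\
\Theta p^3\in h^3+t\,H^2(Y),\qquad
\Theta\phi_2=(f_2''-rf_2')\,e^2-rt\qquad(\text{if }n=3).
\end{gathered}
\end{equation}
Since $f_1'(0)\ne0$, both $T$ and $\Theta$ are holomorphic at $x=0$. The
determinants of $\Theta$ and $U$ have degree zero, so they do not depend
on $t$ or $z$. As $\det T=1$, we get
$\det\Theta(0,t)=\det\Theta(0,0)=\det U\ne0$. Therefore
\[
S(x,t)=MT\Theta^{-1}=1+O(z^{-1})
\]
is meromorphic in $x\in\Sigma$ and holomorphic at $x=0$.

\begin{lem}\label{lem:small}
For large $x\in\Sigma$ we have $S(x,t)=S_Y(\tau(x,t))$. At $x=0$ we have
\begin{equation}\label{eq:key}
S(0,t)^{-1}\,U\,S_\cX(np\log t)=\Theta T^{-1},
\end{equation}
and this is a polynomial in $z$ with constant term $\Theta(0,t)$.
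\end{lem}

\begin{proof}
The matrix $S_Y^{-1}MT$ contains no negative powers of $z$, by
\eqref{eq:polynomial}. It is also regular at $z=\infty$. So it equals its
value $\Theta$ at $z=\infty$. This proves the first claim as an identity
of formal series, and it shows that $S_Y(\tau(x,t))$ converges. The second
claim restates the last part of Proposition~\ref{pro:U}.
\end{proof}

\subsection{Convergence}

\begin{lem}\label{lem:convergence}
The big quantum products of $\cX$ and $Y$ converge near the large radius
limits. They also converge near every point of $H^2(\cX)$, and near every
point of $H^2(Y)$ with $q_1$ small.
\end{lem}

\begin{proof}
Consider $Y$. The structure constants are power series in $q_1$, $q_2$ and
the components $\tau'$ of $\tau$ outside $H^2(Y)$. By the dimension axiom,
the exponent of $q_2$ in each term is an affine function of the exponents
of $\tau'$. So it suffices to prove convergence for $q_2=1$ and small
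$(q_1,\tau')$. For the same reason the substitution
$\tau=p_1\log q_1+\sigma$, with $\sigma\in H_Y$, turns the structure
constants into well-defined formal power series in $(q_1,\sigma)$. We show
that these converge.

The series $K(q_1,0)=2p_2\,\bullet$ converges by Lemma~\ref{lem:small} and
\eqref{eq:A}. We claim that $K(0,0)$ is cyclic. By \eqref{eq:QDE} and
\eqref{eq:mirror}, the equation $D\partial I=tI$ says that
$p_2\bullet e=t/f_1'=y_2/(xf_1')$. At $(q_1,q_2)=(0,1)$ this becomes
$p_2\bullet e=1$, so there $e$ is a polynomial in $p_2$. But $p_2$ and $e$
generate the algebra at this point, because they generate the cup product
algebra and the quantum corrections have lower degree. The claim follows.

Now flow formally from $\sigma=0$ for time $s$. The resulting power series
$\sigma(q_1,s)$ and $K(q_1,\sigma(q_1,s))$ are obtained by solving the
first two equations of \eqref{eq:flow} with convergent initial values.
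Formal solutions are unique, so these series converge. By cyclicity and
the inverse function theorem, $s$ is a convergent series in
$(q_1,\sigma)$. Hence $K(q_1,\sigma)$ converges. Finally, any $v\in H_Y$
can be written as $\sum_{k<2n}b_kK^k1$ with convergent coefficients $b_k$,
and then $v\bullet=\sum_kb_kK^k$.

The proof for $\cX$ is the same, with $q_1$ omitted and $t$ in place of
$q_2$. Here the initial value of $K$ is cyclic by \eqref{eq:smallX}.
\end{proof}

\subsection{The Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix $t\ne0$ and a value of $\log t$. Let $K(x)$ be the operator attached
to $S(x,t)$ by \eqref{eq:A}. The identity \eqref{eq:homog} holds for
$S(x,t)$ and $K(x)$ when $x$ is large, and hence also at $x=0$. So the
polynomial \eqref{eq:key} satisfies \eqref{eq:R}, with $K(0)$ in place of
$K_Y$. Setting $z=0$ gives
\begin{equation}\label{eq:intertwine}
K(0)\,\Theta(0,t)=\Theta(0,t)\,K_\cX .
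\end{equation}
Since $\Theta1=1$ and $K_\cX$ is cyclic, $K(0)$ is cyclic. The points
where $S(x,t)$ has a pole or $K(x)$ is not cyclic therefore form a closed
discrete subset of $\Sigma$. Its complement $B$ is connected and contains
$0$. Lemma~\ref{lem:continuation} now continues $S_Y$ to a neighbourhood
of $\tau(0,t)$ in $H_Y$, with $S_Y(\tau(0,t))=S(0,t)$.

Apply Lemma~\ref{lem:comparison} with the initial points $np\log t$ and
$\tau(0,t)$. Both $\tau_\cX(s)$ and $\tau_Y(s)$ are local biholomorphisms,
and we put $\Upsilon=\tau_Y\circ\tau_\cX^{-1}$. By \eqref{eq:key}, $R(0)$
is a polynomial in $z$, and hence so is $R(s)$. The map $R(s)$ preserves
$\langle\cdot,\cdot\rangle$, so its inverse is its adjoint with $z$
replaced by $-z$, which is again a polynomial. Thus
$R(s)\cH^+_\cX=\cH^+_Y$, and for $\tau=\tau_\cX(s)$ we obtain
\[
U\,\E^\cX_\tau=US_\cX(\tau)\cH^+_\cX
=S_Y(\Upsilon(\tau))\,R(s)\,\cH^+_\cX=\E^Y_{\Upsilon(\tau)}.
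\]

It remains to prove (c). Its first half holds because
$\E^\cX_{\lim,0}=\cH^+_\cX$. For the second, let $G=UT\Theta^{-1}$, with
$T$ and $\Theta$ evaluated at $x=t=0$. Then $U\cH^+_\cX=G\cH^+_Y$. The
operator $G$ preserves degrees and is $1+O(z^{-1})$, so it is a unipotent
polynomial in $z^{-1}$. Hence $G\cH^-_Y=\cH^-_Y$, and
$\cH_Y=G\cH^+_Y\oplus\cH^-_Y$. \qed

\section{The Two Examples}\label{sec:examples}

We keep the notation of Section~\ref{sec:proof}.

\subsection{The Proof of Theorem~\ref{thm:two}}

Here $T=1$, so $U$ is regular at $z=\infty$. By \eqref{eq:U} and
\eqref{eq:values}, its value $\Theta$ there is
\begin{equation}\label{eq:Theta2}
\Theta(p^i)=(p_2/2)^i\quad(0\le i\le2),\qquad
\Theta(\mathbf 1_{1/2})=-\tfrac{\ii}{2}(p_2-2p_1).
\end{equation}
Since $U=G\Theta$, we have $U(\cH^-_\cX)=\cH^-_Y$.

By \eqref{eq:key}, $R(0)$ is independent of $z$. By
Lemma~\ref{lem:comparison}, so is $R(s)$. Evaluating at $z=\infty$ shows
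that $R(s)=\Theta$. Thus $\Theta$ preserves the Poincar\'e pairings, and
\[
S_Y(\Upsilon(\tau))\,\Theta=U\,S_\cX(\tau).
\]
Apply both sides to $1$ and take the coefficient of $z^{-1}$. This gives
\[
\Upsilon(\tau)=\Theta(\tau)+\tfrac{\pi\ii}{2}(p_2-2p_1).
\]
Differentiating the same identity and using \eqref{eq:QDE} gives
$\Theta(v\bullet_\tau w)=\Theta v\bullet_{\Upsilon(\tau)}\Theta w$.
Equation \eqref{eq:R}, applied to $1$, shows that $\Theta$ matches the
Euler fields. So $\Upsilon$ is an isomorphism of Frobenius manifolds. It
sends $2p\log t$ to $-\pi\ii\,p_1+(\log t+\pi\ii/2)\,p_2$, where $q_1=-1$
and $q_2=\ii t=\ii\sqrt q$. \qed

\subsection{The Proof of Theorem~\ref{thm:three}}

We have $U(z^{-1}\phi_2)=f_1''(0)\,e+O(z^{-1})$. By \eqref{eq:values} this
does not lie in $\cH^-_Y$, so $U(\cH^-_\cX)\ne\cH^-_Y$.

By \eqref{eq:mirrormap} and \eqref{eq:values}, the point $\tau(0,t)$ has
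$q_1=1$ and $q_2=t=\sqrt[3]q$. Our path of continuation to it lies in
$H^2(Y)$. Put $\Theta(q)=\Theta(0,t)$. This is the value at $z=0$ of the
map \eqref{eq:key}, which preserves $\langle\cdot,\cdot\rangle$. So
$\Theta(q)$ preserves the Poincar\'e pairings. By \eqref{eq:intertwine} it
sends each quantum power of the Euler field of $\cX$ to the same power of
the Euler field of $Y$. These powers span $H_\cX$, so $\Theta(q)$ is an
algebra isomorphism.

Explicitly, we have
\begin{equation}\label{eq:Theta3}
\begin{aligned}
\Theta(q)\,p^i&=h^i\quad(0\le i\le2), &
\Theta(q)\,p^3&=h^3-\sqrt3\,\beta_1\,q^{1/3}e,\\
\Theta(q)\,\mathbf 1_{2/3}&=\sqrt3\,\beta_2\,e, &
\Theta(q)\,\mathbf 1_{1/3}&=\frac{2\pi}{3}\beta_1e^2
+\frac{\beta_1}{\beta_2}\,q^{1/3}.
\end{aligned}
\end{equation}
All but two of the terms here come directly from \eqref{eq:Theta} and
\eqref{eq:values}. The coefficient of $e^2$ is fixed by
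$(\Theta\phi_1,\Theta\phi_2)=1/3$. It equals $1/(27\sqrt3\,\beta_2)$,
which is $2\pi\beta_1/3$ because $\Gamma(1/3)\Gamma(2/3)=2\pi/\sqrt3$. The
second term of $\Theta p^3$ is fixed by
$(\Theta p^3,\Theta p^2)=(\Theta p^3,\Theta\phi_2)=0$. Since
$\beta_1\ne0$, the map $\Theta(q)$ is not constant. \qed

\appendix
\section{The Entries of $U$}\label{sec:appendix}

Put $a=-e/(nz)$. We show that, for $0\le m<n$,
\begin{equation}\label{eq:Gamma}
f^{(m)}(0)=(-\zeta)^{-m}\,\zeta^{-na}\,
\frac{\Gamma(1+a)^n}{\Gamma(1+na)\,\Gamma(1-m/n)^n}\,
\frac{\pi a}{\sin\pi(a+m/n)},
\end{equation}
where the right-hand side is expanded in powers of $a$. Since
$\Gamma(1+a)^n/\Gamma(1+na)=1+O(a^2)$, the terms linear in $a$ give
\eqref{eq:values}. The proof uses only \eqref{eq:I} and the fact that $f$
is holomorphic on $\Sigma$.

Write $x=\zeta w^{-1/n}$ with $w>0$, so that $x\to0$ as $w\to\infty$. Put
$c=m/n$ and $\epsilon=a+c$. Take the terms with $l=0$ in \eqref{eq:I},
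replace $p_1$ by $-e/n$, and differentiate $m$ times in $x$. Since
$(-\zeta)^n=-1$, we find for small $w$ that
\[
f^{(m)}(x)=(-\zeta)^{-m}\zeta^{-na}\,
\frac{a\,\Gamma(1+a)^n}{\Gamma(1+na)}\,F(w),\qquad
F(w)=\sum_{k\ge0}(-1)^k
\frac{\Gamma(1+n(k+\epsilon))}{\Gamma(1-c+k+\epsilon)^n}\,
\frac{w^{k+\epsilon}}{k+\epsilon}.
\]
Regard $a$ as a complex variable. The expression for $f^{(m)}$ is
holomorphic on $|a|\le1/(4n)$, so its Taylor coefficients are Cauchy
integrals over the circle $|a|=1/(4n)$. It therefore suffices to continue
$F$ along $w>0$ and to show that, uniformly on this circle,
\begin{equation}\label{eq:limit}
\lim_{w\to\infty}F(w)=\frac{\pi}{\Gamma(1-c)^n\sin\pi\epsilon}.
\end{equation}

By Gauss's multiplication formula, $\Gamma(1+n\lambda)$ is a positive
constant times $n^{n\lambda}\prod_{j=1}^n\Gamma(\lambda+j/n)$. For
$\operatorname{Re}\lambda>-1/n$, each ratio
$\Gamma(\lambda+j/n)/\Gamma(2-c+\lambda)$ is a positive constant times the
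convergent beta integral
$\int_0^1u^{\lambda+j/n-1}(1-u)^{1-c-j/n}\,du$. Multiplying these
integrals together, we obtain a finite positive measure $\nu$ on $(0,n^n]$
such that
\[
\int u^\lambda\,d\nu(u)=\frac{\Gamma(1+n\lambda)}{\Gamma(2-c+\lambda)^n}
\qquad(\operatorname{Re}\lambda>-1/n).
\]
Let $\theta=w\,d/dw$. For $w<n^{-n}$, termwise integration gives
\begin{equation}\label{eq:integral}
F(w)=\int\big((1-c+\theta)^ng\big)(uw)\,d\nu(u),\qquad
g(w)=\sum_{k\ge0}(-1)^k\frac{w^{k+\epsilon}}{k+\epsilon}.
\end{equation}
Now $\theta g=w^\epsilon/(1+w)$, and
\[
g(w)=\frac{\pi}{\sin\pi\epsilon}
-\int_w^\infty\frac{v^{\epsilon-1}}{1+v}\,dv .
\]
For $0<\operatorname{Re}\epsilon<1$ this is Euler's integral for
$\pi/\sin\pi\epsilon$. It extends to our values of $\epsilon$ by
analyticity in $\epsilon$. Taking the integral along a ray, it continues
$g$ to $\operatorname{Re}w>0$.

Put $\eta=1/(2n)$. On our circle $0\le\operatorname{Re}\epsilon+\eta\le1$,
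so $|w|^{\operatorname{Re}\epsilon}/(1+|w|)\le|w|^{-\eta}$. The two
formulas above then give
\[
(1-c+\theta)^ng(w)=\frac{(1-c)^n\,\pi}{\sin\pi\epsilon}+O(|w|^{-\eta}),
\]
uniformly for $a$ on the circle and for all $w$ with
$\operatorname{Re}w>0$. Since $\int u^{-\eta}\,d\nu$ is finite, the
integral in \eqref{eq:integral} is holomorphic on $\operatorname{Re}w>0$
and so continues $F$. Its limit as $w\to\infty$ is
$(1-c)^n\pi/\sin\pi\epsilon$ times the total mass $\Gamma(2-c)^{-n}$ of
$\nu$. This proves \eqref{eq:limit}, and hence \eqref{eq:Gamma}.

\begin{thebibliography}{99}

\bibitem{Coates} T.~Coates, On the Crepant Resolution Conjecture in the
local case, \emph{Comm. Math. Phys.} 287 (2009). arXiv:0810.2200.

\bibitem{CCLT} T.~Coates, A.~Corti, Y.-P.~Lee, H.-H.~Tseng, The quantum
orbifold cohomology of weighted projective spaces, \emph{Acta Math.} 202
(2009). arXiv:math/0608481.

\bibitem{CG} T.~Coates, A.~Givental, Quantum Riemann--Roch, Lefschetz and
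Serre, \emph{Ann. of Math.} 165 (2007). arXiv:math/0110142.

\bibitem{CI} T.~Coates, H.~Iritani, Gromov--Witten invariants of local
$\PP^2$ and modular forms. arXiv:1804.03292.

\bibitem{CIJ} T.~Coates, H.~Iritani, Y.~Jiang, The Crepant Transformation
Conjecture for toric complete intersections, \emph{Adv. Math.} 329 (2018).
arXiv:1410.0024.

\bibitem{CIT} T.~Coates, H.~Iritani, H.-H.~Tseng, Wall-crossings in toric
Gromov--Witten theory I: crepant examples, \emph{Geom. Topol.} 13 (2009).
arXiv:math/0611550.

\bibitem{Cotti} G.~Cotti, Degenerate Riemann--Hilbert--Birkhoff problems,
semisimplicity, and convergence of WDVV-potentials. arXiv:2011.04498.

\bibitem{DH} L.~David, C.~Hertling, Regular $F$-manifolds: initial
conditions and Frobenius metrics. arXiv:1411.4553.

\bibitem{Dubrovin} B.~Dubrovin, Geometry of 2D topological field theories,
in \emph{Integrable Systems and Quantum Groups}, Lecture Notes in Math.
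1620, Springer, 1996.

\bibitem{Givental:toric} A.~Givental, A mirror theorem for toric complete
intersections, in \emph{Topological Field Theory, Primitive Forms and
Related Topics}, Birkh\"auser, 1998. arXiv:alg-geom/9701016.

\bibitem{Givental:symplectic} A.~Givental, Symplectic geometry of
Frobenius structures, in \emph{Frobenius Manifolds}, Vieweg, 2004.
arXiv:math/0305409.

\bibitem{Guest} M.~Guest, Quantum cohomology via $D$-modules,
\emph{Topology} 44 (2005).

\bibitem{HM} C.~Hertling, Yu.~Manin, Unfoldings of meromorphic connections
and a construction of Frobenius manifolds, in \emph{Frobenius Manifolds},
Vieweg, 2004.

\bibitem{Iritani:convergence} H.~Iritani, Convergence of quantum
cohomology by quantum Lefschetz, \emph{J. Reine Angew. Math.} 610 (2007).
arXiv:math/0506236.

\bibitem{Iritani:integral} H.~Iritani, An integral structure in quantum
cohomology and mirror symmetry for toric orbifolds, \emph{Adv. Math.} 222
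(2009). arXiv:0903.1463.

\bibitem{Iritani:global} H.~Iritani, Global mirrors and discrepant
transformations for toric Deligne--Mumford stacks, \emph{SIGMA} 16 (2020).
arXiv:1906.00801.

\bibitem{KP} D.~Karp, E.~Prilepkina, Hypergeometric functions as
generalized Stieltjes transforms. arXiv:1112.5769.

\end{thebibliography}

\end{document}
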